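\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}

\title{Many cliques in $K_{3,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The generalized Tur\'an number $\ex(n,K_m,K_{s,t})$ is the maximum number of $m$-cliques in an $n$-vertex graph with no copy of $K_{s,t}$. For large $t$, its order of magnitude is known when $m\leq s+1$ and when $s=2$. In the remaining cases Alon and Shikhelman proved the upper bound $O(n^{(s+1)/2})$, which exceeds the number of cliques in the usual random-like $K_{s,t}$-free graphs by a power of $n$.

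We settle the case $s=3$ by showing that $\ex(n,K_m,K_{3,t})=\Theta(n^2)$ for all $m\geq 3$ and $t\geq Cm$, where $C$ is an absolute constant. The condition on $t$ is optimal up to the value of $C$. For general $s$, we obtain a lower bound whose exponent is independent of $m$ and tends to infinity with $s$. Finally, we show that the largest $K_m$-free induced subgraph guaranteed in an $n$-vertex $K_{3,t}$-free graph has $n^{\frac{m-2}{m-1}+O(1/t)}$ vertices.
\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the maximum number of edges in an $n$-vertex graph that does not contain $H$ as a subgraph. For complete bipartite graphs, K\H ov\'ari, S\'os and Tur\'an \cite{KST} proved in 1954 that $\ex(n,K_{s,t})=O(n^{2-1/s})$. Brown \cite{Brown} gave a matching construction for $s=3$, and the norm graphs of Koll\'ar, R\'onyai and Szab\'o \cite{KRS} show that the bound is tight for every $s$ once $t$ is large enough. Later, Blagojevi\'c, Bukh and Karasev \cite{BBK} and Bukh \cite{Bukh15,Bukh24} found more flexible constructions, in which adjacency is defined by a generic or random polynomial.

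Instead of edges, one can count larger subgraphs. Let $\ex(n,T,H)$ be the maximum number of copies of $T$ in an $H$-free graph on $n$ vertices. The systematic study of this function began with the work of Alon and Shikhelman \cite{AS}, one of whose main examples was $T=K_m$ and $H=K_{s,t}$. They proved that for $t\geq s\geq 2$,
\begin{equation}\label{eq:AS}
\ex(n,K_m,K_{s,t})=
\begin{cases}
O\big(n^{m-\binom m2/s}\big) & \text{if } m\leq s+1,\\
O\big(n^{(s+1)/2}\big) & \text{if } m\geq s+2.
\end{cases}
\end{equation}

The first range is well understood for large $t$. Alon and Shikhelman showed that \eqref{eq:AS} is tight when $s\geq 2m-2$ and when $m=3$ (for the latter, see also \cite{KMV}). Ma, Yuan and Zhang \cite{MYZ} then used random polynomials to prove that for all $m$ and $s$ and all sufficiently large $t$,
\begin{equation}\label{eq:MYZ}
\ex(n,K_m,K_{s,t})=\Omega\big(n^{m-\binom m2/s}\big).
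\end{equation}

The right-hand side of \eqref{eq:MYZ} is the order of the expected number of $m$-cliques in a random graph of density $n^{-1/s}$. Its exponent decreases for $m\geq s+1$, so in the second range the two bounds drift apart. For $s=2$ the upper bound is the correct one: Zhang and Ge \cite{ZG} proved that $\ex(n,K_m,K_{2,t})=\Theta(n^{3/2})$ whenever $t\geq 2m-3\geq 3$. This leaves the following problem.

\begin{problem}\label{problem:main}
Determine the order of magnitude of $\ex(n,K_m,K_{s,t})$ for $s\geq 3$, $m\geq s+2$ and large $t$.
\end{problem}

As far as we know, no case of Problem \ref{problem:main} had been solved. For the smallest one, $\ex(n,K_5,K_{3,t})$, the bounds above are $\Omega(n^{5/3})$ and $O(n^2)$. A graph attaining the upper bound has to be quite unusual. It has only $O(n^{5/3})$ edges and $O(n^2)$ triangles, just like the random graph of density $n^{-1/3}$, and yet a positive proportion of its triangles extend to copies of $K_m$. Our main result is that such graphs exist for every $m$, which solves Problem \ref{problem:main} for $s=3$.

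\begin{theorem}\label{thm:K3t}
There is an absolute constant $C$ such that for all $m\geq 3$ and $t\geq Cm$,
$$\ex(n,K_m,K_{3,t})=\Theta(n^2).$$
\end{theorem}

A linear lower bound on $t$ cannot be avoided, because $K_m$ contains $K_{3,m-3}$. The construction is the first member of a family which gives the following for general $s$.

\begin{theorem}\label{thm:Kst}
Let $s\geq 3$ and $r=\lfloor\sqrt{3s+1}\rfloor$. There is a constant $C_s$ such that for all $m\geq r$ and $t\geq C_sm$,
$$\ex(n,K_m,K_{s,t})=\Omega\big(n^{(r+1)/2}\big).$$
\end{theorem}

For $s\geq 4$ this does not match \eqref{eq:AS}, and Problem \ref{problem:main} remains open there. It does show that, however large the clique is, the exponent is at least $\frac12\sqrt{3s}$. In comparison, the exponent in \eqref{eq:MYZ} is less than $2$ as soon as $m\geq 2s-1$.

It is natural to ask whether the cliques can be spread evenly over the graph. This is measured by the generalized Erd\H os--Rogers function $f_{F,H}(n)$, the minimum over $n$-vertex $H$-free graphs of the order of a largest $F$-free induced subgraph. The case of two cliques is classical (see \cite{BJS,MSV} for recent progress), and other pairs were studied in \cite{BCL,GJS,MV}. For $F=K_m$ and $H=K_{3,t}$, we determine the exponent up to an error that vanishes as $t$ grows.

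\begin{theorem}\label{thm:ER}
For all $m\geq 3$ and $t\geq 19$,
$$\Omega\big(n^{\frac{m-2}{m-1}}\big)\leq f_{K_m,K_{3,t}}(n)\leq O\big(n^{\frac{m-2}{m-1}+\frac{10}{t}}\big).$$
\end{theorem}

In our constructions the adjacency relation is fixed and only the vertex set is random. We start from a classical graph in finite geometry which has a large supply of huge cliques. We then thin out its vertices until each of these cliques retains a bounded number of points. For Theorems \ref{thm:K3t} and \ref{thm:Kst} the surviving vertices form a random variety, which we control by B\'ezout's inequality, following Bukh \cite{Bukh24}. Random varieties were used as subspace-evasive sets by Sudakov and Tomon \cite{ST}, and related ideas appear in recent work on counting complete bipartite subgraphs of $K_{s,t}$-free graphs \cite{JLY,PTY}. For Theorem \ref{thm:ER} we combine independent sampling with hypergraph containers, as in \cite{GJS,JS}, which build on the work of Mattheus and Verstra\"ete \cite{MatV}.

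\paragraph{Organization of the paper.} Section \ref{sec:graph} introduces the underlying graph. Theorems \ref{thm:K3t} and \ref{thm:Kst} are proved in Section \ref{sec:cliques}, and Theorem \ref{thm:ER} in Section \ref{sec:ER}. Section \ref{sec:concluding} contains a remark and some open problems.

Throughout, $q$ is a sufficiently large prime. Implicit constants in the proofs may depend on $m$, $s$ and $t$, but not on $q$ or $n$.

\section{The underlying graph}\label{sec:graph}

Fix $s\geq 3$, and let $r=\lfloor\sqrt{3s+1}\rfloor$ and $D=\binom{r+1}{2}$. Note that
\begin{equation}\label{eq:parameters}
3\leq r\leq s\leq 2r^2 \qquad\text{and}\qquad 3s\geq r^2-1.
\end{equation}
For Theorems \ref{thm:K3t} and \ref{thm:ER}, only the case $r=s=3$, $D=6$ is needed. We repeatedly use the Schwartz--Zippel bound: a non-zero polynomial of degree at most $d$ has at most $dq^{k-1}$ zeros in $\F_q^k$.

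Let $X=\F_q^r\times\F_q^r$, and let $Q$ be the non-degenerate quadratic form on $X$ given by $Q(x,y)=x\cdot y$. Let $\Gamma$ be the graph on $X$ in which distinct points $p,p'$ are adjacent if $Q(p-p')=0$. This is the hyperbolic affine polar graph (see, e.g., \cite{BVM}). A \emph{block} is a set of the form
$$\{(x,Ax+b):x\in\F_q^r\},$$
where $A$ is a skew-symmetric $r\times r$ matrix over $\F_q$ and $b\in\F_q^r$. There are $q^D$ blocks, each of size $q^r$, and every point lies in exactly $q^{\binom r2}$ of them.

\begin{lemma}\label{lem:blocks}
Every block is a clique in $\Gamma$. For $1\leq j\leq r$, any $j$ affinely independent points lie in at most $q^{\binom{r-j+1}{2}}$ blocks. In particular, two distinct points lie in at most $q^{D-2r+1}$ blocks, and $r$ affinely independent points lie in at most one.
\end{lemma}

\begin{proof}
The first assertion holds because $u\cdot Au=0$ for all $u$. Suppose that $j$ affinely independent points $(x_i,y_i)$ lie in a block. Then $x_1,\dots,x_j$ are affinely independent too, so their differences span a space $W$ of dimension $j-1$. A block through these points is determined by its matrix, and the difference of two such matrices has $W$ in its kernel. Skew-symmetric matrices with $W$ in their kernel correspond to skew-symmetric forms on $\F_q^r/W$, of which there are $q^{\binom{r-j+1}{2}}$.
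\end{proof}

Next we describe common neighbourhoods. Write $\langle z,p\rangle=Q(z+p)-Q(z)-Q(p)$, and associate with each $p\in X$ the polynomial
$$g_p(z)=Q(z-p)=Q(z)-\langle z,p\rangle+Q(p).$$
The \emph{rank} of a set $S\subseteq X$ is the dimension of the linear span of $\{g_p:p\in S\}$. Comparing quadratic and linear parts shows that affinely independent points have linearly independent polynomials. Let $\Fbar$ be the algebraic closure of $\F_q$, and let $Z(S)\subseteq\Fbar^{2r}$ be the set of common zeros of the $g_p$ with $p\in S$. Every common neighbour of $S$ in $\Gamma$ belongs to $Z(S)$.

\begin{lemma}\label{lem:neighbourhood}
Let $S$ have rank $j$, where $1\leq j\leq r$. Then $Z(S)$ is either empty or a quadric hypersurface in an affine subspace of dimension $2r-j+1$. Moreover, $|Z(S)\cap X|\leq 2q^{2r-j}$.
\end{lemma}

\begin{proof}
Choose a basis $g_1,\dots,g_j$ from the polynomials of the points of $S$. The differences $g_2-g_1,\dots,g_j-g_1$ are linearly independent affine functions. Hence their common zero set is either empty or an affine subspace $L$ of dimension $2r-j+1>r$, defined over $\F_q$. A non-degenerate quadratic form in $2r$ variables cannot vanish on a linear subspace of dimension greater than $r$. Thus the restriction of $g_1$ to $L$ has degree exactly two, and both assertions follow.
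\end{proof}

We will keep about a $q^{-r}$ proportion of the points of $X$. By Lemma \ref{lem:neighbourhood}, a set of rank at least $r$ should then have $O(1)$ common neighbours. Sets of smaller rank have to be dealt with separately, so we count them.

\begin{lemma}\label{lem:low rank}
For $2\leq j\leq r-1$, the number of $s$-subsets of $X$ of rank $j$ is
$$O\Big(q^{2rj+(j-2)(s-j)}+q^{2rj-\binom j2+(j-1)(s-j)}\Big).$$
\end{lemma}

\begin{proof}
Such a set consists of points $p_1,\dots,p_j$ with linearly independent polynomials and $s-j$ further points $p$, each satisfying $g_p=\sum_i\lambda_ig_{p_i}$ for some $\lambda\in\F_q^j$. Comparing coefficients gives $\sum_i\lambda_i=1$, $p=\sum_i\lambda_ip_i$ and $Q(p)=\sum_i\lambda_iQ(p_i)$. Therefore
\begin{equation}\label{eq:lambda}
\sum_{i<k}\lambda_i\lambda_kQ(p_i-p_k)=\sum_i\lambda_iQ(p_i)-Q\Big(\sum_i\lambda_ip_i\Big)=0.
\end{equation}

If $p_1,\dots,p_j$ do not form a clique, then the left-hand side of \eqref{eq:lambda} is a non-zero homogeneous quadratic in $\lambda$. Its restriction to the hyperplane $\sum_i\lambda_i=1$ is then also non-zero, so there are at most $2q^{j-2}$ choices for each $p$. As there are at most $q^{2rj}$ choices for $p_1,\dots,p_j$, we obtain the first term.

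If $p_1,\dots,p_j$ form a clique, then by Lemma \ref{lem:neighbourhood} there are at most $2q^{2r-i}$ choices for $p_{i+1}$ given $p_1,\dots,p_i$. There are at most $q^{j-1}$ choices for each $p$, and we obtain the second term.
\end{proof}

A \emph{bad star} is a copy of $K_{1,s}$ in $\Gamma$ whose set of leaves has rank less than $r$.

\begin{corollary}\label{cor:bad stars}
There are $O(q^{r(s+1)+2r-1})$ bad stars.
\end{corollary}

\begin{proof}
The leaves of a bad star have rank $j$ for some $2\leq j\leq r-1$, and given the leaves there are at most $2q^{2r-j}$ choices for the centre. By Lemma \ref{lem:low rank}, the number of such stars is $O\big(q^{r(s+1)}(q^{a_j}+q^{b_j})\big)$, where
\begin{align*}
a_j&=r+(r-1)j-(r-j+2)(s-j),\\
b_j&=r+(r-1)j-\tbinom j2-(r-j+1)(s-j).
\end{align*}
Both are increasing in $j$ for $2\leq j\leq r-1$. Furthermore,
$$a_{r-1}=2r-1+(r^2-1-3s)\qquad\text{and}\qquad b_{r-1}=2r-1+\tfrac12\big((r-1)(r+2)-4s\big).$$
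By \eqref{eq:parameters} we have $s\geq (r^2-1)/3\geq (r-1)(r+2)/4$, so both of these are at most $2r-1$.
\end{proof}

\section{Graphs with many cliques}\label{sec:cliques}

\subsection{Proof of Theorems \ref{thm:K3t} and \ref{thm:Kst}}

Fix $m\geq r$ and set
$$d=\max\big\{2r^2,\lceil(r!\,m)^{1/r}\rceil\big\}.$$
Then $d\geq s$ and $\binom{d-1+r}{r}\geq d^r/r!\geq m$. Also, $2d^r<C_sm$ for a suitable constant $C_s$ depending only on $s$.

\begin{definition}
A set $K\subseteq X$ of size $m$ is \emph{generic} if any $r$ of its points are affinely independent and every function $K\to\F_q$ is the restriction of a polynomial of degree at most $d-1$.
\end{definition}

The vertex set of our graph comes from the following lemma, which is proved in Section \ref{sec:variety}.

\begin{lemma}\label{lem:key}
There are constants $c,M>0$ such that for every sufficiently large prime $q$, some set $V\subseteq X$ has the following properties.
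\begin{enumerate}
\item $|V|\leq Mq^r$.\label{prop:size}
\item For at least $cq^D$ blocks $B$, the set $B\cap V$ contains a generic set.\label{prop:rich}
\item $\Gamma[V]$ contains at most $Mq^{2r-1}$ bad stars.\label{prop:stars}
\item Every subset of $X$ of rank at least $r$ has at most $2d^r$ common neighbours in $V$.\label{prop:codegree}
\end{enumerate}
\end{lemma}

Given such a set, it remains to destroy the bad stars while keeping a positive proportion of the cliques.

\begin{proof}[Proof of Theorem \ref{thm:Kst}]
Take $V$ from Lemma \ref{lem:key}, and for each block $B$ as in property \ref{prop:rich} fix a generic set $K_B\subseteq B\cap V$. By Lemma \ref{lem:blocks}, these sets are distinct $m$-cliques.

Let $L=\lceil 2sM/c\rceil$, and call an edge \emph{heavy} if it belongs to more than $L$ bad stars of $\Gamma[V]$. There are at most $sMq^{2r-1}/L$ heavy edges, and each lies in at most $q^{D-2r+1}$ blocks. Hence at least $cq^D/2$ of the cliques $K_B$ have no heavy edge.

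Let $V'$ contain each vertex of $V$ independently with probability $1/2$, and obtain $G$ from $\Gamma[V']$ by deleting all edges of all bad stars of $\Gamma[V']$. In $G$, an $s$-set of rank less than $r$ has no common neighbour, and every other $s$-set has at most $2d^r<t$ common neighbours. So $G$ is $K_{s,t}$-free.

Consider a clique $K_B$ with no heavy edge. At most $m^2L$ bad stars of $\Gamma[V]$ share an edge with it. Each of them has a vertex outside $K_B$, because any $r$ points of $K_B$ have rank $r$. If $V'$ contains $K_B$ and no other vertex of these stars, then $K_B$ is a clique of $G$. This happens with probability at least $2^{-m-m^2Ls}$, which is a constant. Thus, for some outcome, $G$ contains $\Omega(q^D)$ copies of $K_m$.

Finally, for large $n$, Bertrand's postulate gives a prime $q=\Theta(n^{1/r})$ with $Mq^r\leq n$. Adding isolated vertices to $G$, we obtain a $K_{s,t}$-free graph on $n$ vertices with $\Omega(n^{D/r})=\Omega(n^{(r+1)/2})$ copies of $K_m$.
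\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3t}]
The lower bound is the case $s=3$ of Theorem \ref{thm:Kst}. The upper bound is a case of \eqref{eq:AS}, and we recall its short proof. In a $K_{3,t}$-free graph on $n$ vertices we have $\sum_v\binom{\deg(v)}{3}\leq(t-1)\binom n3$, so $\sum_v\deg(v)^3=O(n^3)$. The neighbourhood of $v$ is $K_{2,t}$-free, so it spans $O(\deg(v)^{3/2})$ edges. By the Cauchy--Schwarz inequality $\sum_v\deg(v)^{3/2}=O(n^2)$, so there are $O(n^2)$ triangles. Each triangle lies in at most $\binom{t-1}{m-3}$ copies of $K_m$.
\end{proof}

\subsection{A random variety}\label{sec:variety}

Let $\mathcal P$ be the space of polynomials over $\F_q$ of degree at most $d$ in $2r$ variables. To prove Lemma \ref{lem:key}, choose $f_1,\dots,f_r\in\mathcal P$ independently and uniformly at random, and let
$$V=\{p\in X:f_1(p)=\dots=f_r(p)=0\}.$$
If every function on a set $S\subseteq X$ is the restriction of a member of $\mathcal P$, then
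\begin{equation}\label{eq:independent}
\mathbb P[S\subseteq V]=q^{-r|S|}.
\end{equation}
This applies to generic sets. It also applies whenever $|S|\leq d+1$, since the indicator function of a point of $S$ is then the restriction of a product of at most $d$ affine functions.

By the \emph{degree} of an algebraic set $Z\subseteq\Fbar^{2r}$ we mean the sum of the degrees of all its irreducible components. B\'ezout's inequality \cite{Heintz} implies that $\deg(Z\cap\{f=0\})\leq d\cdot\deg Z$ for every $f\in\mathcal P$. The next lemma is a version of an argument from \cite{Bukh24}.

\begin{lemma}\label{lem:cutting}
Let $\mathcal P'$ be a subspace of $\mathcal P$. Suppose that for every irreducible variety $Y\subseteq\Fbar^{2r}$ of positive dimension, a uniformly random member of $\mathcal P'$ vanishes identically on $Y$ with probability at most $\eta$. Let $Z$ be an algebraic set of dimension at most $r$ and degree at most $2$. Then, with probability at least $1-2rd^r\eta$, independent uniformly random $h_1,\dots,h_r\in\mathcal P'$ have at most $2d^r$ common zeros in $Z$.
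\end{lemma}

\begin{proof}
Let $Z_i=Z\cap\{h_1=\dots=h_i=0\}$. This set has degree at most $2d^i$, and hence at most $2d^i$ components. Given $h_1,\dots,h_i$, the probability that $h_{i+1}$ vanishes identically on some positive-dimensional component of $Z_i$ is at most $2d^i\eta$. If this happens for no $i<r$, then by induction $\dim Z_i\leq r-i$ for all $i\leq r$. In that case $Z_r$ is finite, and its size is at most $2d^r$.
\end{proof}

We first use this to show that each block has a constant chance of keeping a generic set.

\begin{lemma}\label{lem:rich}
There is a constant $c>0$ such that for every block $B$, the set $B\cap V$ contains a generic set with probability at least $2c$.
\end{lemma}

\begin{proof}
We begin by counting generic subsets of $B$. Identify $B$ with $\F_q^r$ via the first $r$ coordinates, and choose $m$ points one at a time. When $i<m\leq\binom{d-1+r}{r}$ points have been chosen, some non-zero polynomial of degree at most $d-1$ in these $r$ coordinates vanishes on all of them. Choose the next point outside the zero set of this polynomial, and outside the affine span of any $r-1$ or fewer earlier points. This excludes $O(q^{r-1})$ points. The values of the $m$ polynomials at the $m$ points form a triangular matrix with non-zero diagonal, so the resulting set is generic. Hence $B$ contains $(1-o(1))q^{rm}/m!$ generic sets.

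\begin{claim}\label{claim:conditional}
If $K\subseteq B$ is generic, then $\mathbb P\big[|B\cap V|\leq 2d^r\ \big|\ K\subseteq V\big]=1-O(1/q)$.
\end{claim}

\begin{proof}
Conditioned on $K\subseteq V$, the polynomials $f_i$ are independent and uniform in the space $\mathcal P_K$ of members of $\mathcal P$ that vanish on $K$. Let $Y$ be an irreducible variety of positive dimension, and pick $y\in Y\setminus K$. Over $\Fbar$, choose an affine function $\ell$ which vanishes at $y$ but at no point of $K$. Since $K$ is generic, there is a polynomial $u$ over $\Fbar$ of degree at most $d-1$ which agrees with $1/\ell$ on $K$. Then $1-\ell u$ has degree at most $d$, vanishes on $K$ and equals $1$ at $y$.

The points of $K$ have coordinates in $\F_q$, so $1-\ell u$ is an $\Fbar$-linear combination of members of $\mathcal P_K$. One of these members does not vanish at $y$. Thus the polynomials vanishing on $Y$ form a proper subspace of $\mathcal P_K$. Now apply Lemma \ref{lem:cutting} with $\mathcal P'=\mathcal P_K$ and $\eta=1/q$, taking $Z$ to be the affine span of $B$ over $\Fbar$.
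\end{proof}

Let $N$ be the number of generic subsets of $B\cap V$ if $|B\cap V|\leq 2d^r$, and let $N=0$ otherwise. By \eqref{eq:independent} and Claim \ref{claim:conditional}, $\mathbb E[N]\geq(1-o(1))/m!$. Since $N\leq 2^{2d^r}$ always holds, $\mathbb P[N>0]$ is at least a positive constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Take $c$ from Lemma \ref{lem:rich}. The number of blocks $B$ for which $B\cap V$ contains a generic set is at most $q^D$ and has expectation at least $2cq^D$. So property \ref{prop:rich} holds with probability at least $c$.

By \eqref{eq:independent} we have $\mathbb E|V|=q^r$. A bad star has $s+1\leq d+1$ vertices, so by \eqref{eq:independent} and Corollary \ref{cor:bad stars}, the expected number of bad stars in $\Gamma[V]$ is $O(q^{2r-1})$. By Markov's inequality, if $M$ is a large enough constant, then each of properties \ref{prop:size} and \ref{prop:stars} fails with probability at most $c/4$.

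For property \ref{prop:codegree}, let $Y$ be an irreducible variety of positive dimension. Some coordinate $z_k$ takes infinitely many values on $Y$, so no non-trivial linear combination of $1,z_k,\dots,z_k^d$ vanishes on $Y$. Hence Lemma \ref{lem:cutting} applies to $\mathcal P$ with $\eta=q^{-d-1}$. By Lemma \ref{lem:neighbourhood}, we may use it with $Z=Z(S)$ for each of the at most $q^{2r^2}$ sets $S$ of size $r$ and rank $r$. As $d\geq 2r^2$, with probability $1-O(1/q)$ we have $|Z(S)\cap V|\leq 2d^r$ for all these sets. Every set of rank at least $r$ contains one of them, so property \ref{prop:codegree} follows.

Thus all four properties hold with probability at least $c/2-O(1/q)>0$.
\end{proof}

\section{Clique-free induced subgraphs}\label{sec:ER}

\subsection{Proof of Theorem \ref{thm:ER}}

In this section $r=s=3$, so $X=\F_q^6$. There are $q^6$ blocks, each of size $q^3$. A point lies in $q^3$ blocks, two points lie in at most $q$ blocks, and three non-collinear points lie in at most one. Fix $m\geq 3$, and put
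$$\theta=\frac{m-2}{m-1}\qquad\text{and}\qquad k=\big\lceil q^{3\theta}(\log q)^3\big\rceil.$$
We deduce the upper bound from the following lemma, which is proved in Section \ref{sec:containers}.

\begin{lemma}\label{lem:few sets}
The number of $k$-sets $T\subseteq X$ for which $\Gamma[T]$ is $K_m$-free is at most $q^{5k/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ER}]
As we saw in the proof of Theorem \ref{thm:K3t}, a $K_{3,t}$-free graph on $n$ vertices has $O(n^2)$ copies of $K_m$. Keep each vertex with probability $p=c_0n^{-1/(m-1)}$, where $c_0>0$ is a small constant, and delete one vertex from each surviving $K_m$. The expected number of remaining vertices is at least $pn-O(p^mn^2)\geq pn/2=\Omega(n^\theta)$. This proves the lower bound.

For the upper bound, let $\eps=19/t\leq 1$, and let $V$ contain each point of $X$ independently with probability $\pi=q^{-3-\eps}$. Each of the following holds with probability $1-o(1)$.
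\begin{itemize}
\item $|V|\geq q^{3-\eps}/2$, by Chebyshev's inequality.
\item Every $k$-subset of $V$ contains a $K_m$, since $q^{5k/2}\pi^k=o(1)$.
\item Every triple of rank $3$ has fewer than $t$ common neighbours in $V$. Indeed, by Lemma \ref{lem:neighbourhood}, this fails with probability at most $q^{18}(2q^3\pi)^t=O(1/q)$.
\item $V$ contains at most $q^{3-\eps}/4$ triples of rank $2$. Indeed, $X$ contains $O(q^{12})$ such triples by Lemma \ref{lem:low rank}, so the expected number in $V$ is $O(q^{3-3\eps})$.
\end{itemize}
Fix such a set $V$ and delete one vertex from each triple of rank $2$. We obtain a $K_{3,t}$-free graph on at least $q^{3-\eps}/4$ vertices in which any $k$ vertices contain a $K_m$. Given a large $n$, choose a prime $q=\Theta(n^{1/(3-\eps)})$ with $q^{3-\eps}/4\geq n$, and pass to an induced subgraph on $n$ vertices. This shows that
$$f_{K_m,K_{3,t}}(n)=O\big(n^{3\theta/(3-\eps)}(\log n)^3\big).$$
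Since $3\theta/(3-\eps)\leq\theta+\eps/2<\theta+10/t$, the theorem follows.
\end{proof}

\subsection{The number of $K_m$-free sets}\label{sec:containers}

We use the hypergraph container theorem \cite{BMS,SaxT} in the following form, and apply it in the same way as in \cite{GJS,JS}. Here $\Delta_\ell(\mathcal G)$ is the largest number of edges of $\mathcal G$ that contain a given set of $\ell$ vertices.

\begin{lemma}[{\cite[Corollary 2.8]{JS}}]\label{lem:container}
Let $\mathcal G$ be an $m$-uniform hypergraph with $v$ vertices and at least one edge. Let $p,\lambda>0$ be such that $pv$ and $v/\lambda$ are integers and
\begin{equation}\label{eq:codegrees}
\Delta_\ell(\mathcal G)\leq\lambda p^{\ell-1}e(\mathcal G)/v\qquad\text{for all }1\leq\ell\leq m.
\end{equation}
Then there is a family of at most $v^{mpv}$ vertex sets, each of size at most $(1-2^{-m(m+1)}/\lambda)v$, such that every independent set of $\mathcal G$ is contained in one of them.
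\end{lemma}

\begin{lemma}\label{lem:one step}
Let $U\subseteq X$ with $|U|\geq 2m^2q^4$. There is a family of at most $\exp(O(q^{3\theta}\log q))$ subsets of $U$, each of size at most $(1-\Omega(1/\log q))|U|$, such that every $K_m$-free subset of $U$ is contained in one of them.
\end{lemma}

\begin{proof}
We have $\sum_B|B\cap U|=q^3|U|$, and the blocks with $|B\cap U|<|U|/(2q^3)$ contribute at most half of this sum. Splitting the other blocks into $O(\log q)$ dyadic classes, we find some $\gamma\geq|U|/(2q^3)\geq m^2q$ and a family $\mathcal B$ of $\Omega(q^3|U|/(\gamma\log q))$ blocks, each satisfying $\gamma\leq|B\cap U|<2\gamma$.

Let $\mathcal G$ be the hypergraph on $U$ whose edges are the $m$-sets that lie in a member of $\mathcal B$ and have no three collinear points. Every $K_m$-free subset of $U$ is independent in $\mathcal G$. When an edge inside $B\in\mathcal B$ is chosen point by point, at most $\binom m2q\leq\gamma/2$ points are excluded at each step. So $B$ contains at least $(\gamma/2)^m/m!$ edges. No edge lies in two blocks, and therefore
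$$e(\mathcal G)/|U|=\Omega(q^3\gamma^{m-1}/\log q).$$
On the other hand,
$$\Delta_1(\mathcal G)\leq q^3(2\gamma)^{m-1},\qquad\Delta_2(\mathcal G)\leq q(2\gamma)^{m-2},\qquad\Delta_\ell(\mathcal G)\leq(2\gamma)^{m-\ell}\quad\text{for }\ell\geq 3.$$
For $p=\gamma^{-1}q^{-3/(m-1)}$ we have
$$p^{\ell-1}e(\mathcal G)/|U|=\Omega\big(q^{3(m-\ell)/(m-1)}\gamma^{m-\ell}/\log q\big).$$
The exponent of $q$ here is $3$ for $\ell=1$, at least $3/2$ for $\ell=2$, and non-negative for all $\ell\leq m$. Hence \eqref{eq:codegrees} holds for some $\lambda=O(\log q)$. Also, $p|U|\leq 2q^{3\theta}$. Increasing $p$ and $\lambda$ preserves \eqref{eq:codegrees}, so we may assume that $p|U|$ and $|U|/\lambda$ are integers, with $p|U|\leq 3q^{3\theta}$ and $\lambda=O(\log q)$. The result now follows from Lemma \ref{lem:container}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:few sets}]
Start with the family $\{X\}$, and in each round replace every member of size at least $2m^2q^4$ by the sets provided by Lemma \ref{lem:one step}. After $O((\log q)^2)$ rounds we have a family of $e^{O(k)}$ sets, each of size less than $2m^2q^4$, such that every $K_m$-free set is contained in one of them. Since $k\geq q^{3/2}(\log q)^3$, the number of $K_m$-free $k$-sets is at most
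$$e^{O(k)}\binom{2m^2q^4}{k}\leq\big(O(q^4/k)\big)^k\leq q^{5k/2},$$
as required.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{Counting other graphs}

Let $T$ be a graph whose vertices can be ordered so that the first three form a triangle and every later vertex has at least three earlier neighbours. In a $K_{3,t}$-free graph there are $O(n^2)$ ways to embed the initial triangle and fewer than $t$ ways to embed each later vertex. Since $T$ is a spanning subgraph of a clique, Theorem \ref{thm:K3t} gives $\ex(n,T,K_{3,t})=\Theta(n^2)$ for all $t\geq C\cdot v(T)$.

\subsection{Open problems}

\begin{itemize}
\item For $s\geq 4$, $m\geq s+2$ and large $t$, Theorem \ref{thm:Kst} and \eqref{eq:AS} place $\ex(n,K_m,K_{s,t})$ between $n^{\Omega(\sqrt s)}$ and $n^{O(s)}$. It would be interesting to know how the exponent grows when $m$ is much larger than $s$. The smallest open case of Problem \ref{problem:main} is $\ex(n,K_6,K_{4,t})$, for which \eqref{eq:MYZ} and \eqref{eq:AS} give $\Omega(n^{9/4})$ and $O(n^{5/2})$.
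\item As $m\to\infty$, our proof of Theorem \ref{thm:K3t} works for $t\geq(12+o(1))m$, while $\ex(n,K_m,K_{3,t})=0$ for $t\leq m-3$. What is the smallest $t$ for which $\ex(n,K_m,K_{3,t})=\Theta(n^2)$?
\item Can the error term in Theorem \ref{thm:ER} be removed? That is, is there for every $m\geq 3$ some $t$ with $f_{K_m,K_{3,t}}(n)=n^{\frac{m-2}{m-1}+o(1)}$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and C. Shikhelman. Many $T$ copies in $H$-free graphs. \emph{J. Combin. Theory Ser. B}, 121, 2016.

\bibitem{BCL} J. Balogh, C. Chen, and H. Luo. On the maximum $F$-free induced subgraphs in $K_t$-free graphs. \emph{Random Structures Algorithms}, 66, 2025.

\bibitem{BMS} J. Balogh, R. Morris, and W. Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28, 2015.

\bibitem{BBK} P. Blagojevi\'c, B. Bukh, and R. Karasev. Tur\'an numbers for $K_{s,t}$-free graphs: topological obstructions and algebraic constructions. \emph{Israel J. Math.}, 197, 2013.

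\bibitem{BJS} D. Brada\v c, O. Janzer, and R. Sarkar. On the asymptotics of the Erd\H os--Rogers function. arXiv:2609.37987, 2026.

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem. \emph{Strongly Regular Graphs}. Cambridge University Press, 2022.

\bibitem{Brown} W. G. Brown. On graphs that do not contain a Thomsen graph. \emph{Canad. Math. Bull.}, 9, 1966.

\bibitem{Bukh15} B. Bukh. Random algebraic construction of extremal graphs. \emph{Bull. Lond. Math. Soc.}, 47, 2015.

\bibitem{Bukh24} B. Bukh. Extremal graphs without exponentially small bicliques. \emph{Duke Math. J.}, 173, 2024.

\bibitem{GJS} L. Gishboliner, O. Janzer, and B. Sudakov. Induced subgraphs of $K_r$-free graphs and the Erd\H os--Rogers problem. arXiv preprint, 2024.

\bibitem{Heintz} J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.}, 24, 1983.

\bibitem{JLY} O. Janzer, S. Longbrake, and L. Yepremyan. On the generalized Tur\'an number of complete bipartite graphs. Preprint.

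\bibitem{JS} O. Janzer and B. Sudakov. Improved bounds for the Erd\H os--Rogers $(s,s+2)$-problem. \emph{Random Structures Algorithms}, 66, 2025.

\bibitem{KRS} J. Koll\'ar, L. R\'onyai, and T. Szab\'o. Norm-graphs and bipartite Tur\'an numbers. \emph{Combinatorica}, 16, 1996.

\bibitem{KMV} A. Kostochka, D. Mubayi, and J. Verstra\"ete. Tur\'an problems and shadows III: expansions of graphs. \emph{SIAM J. Discrete Math.}, 29, 2015.

\bibitem{KST} T. K\H ov\'ari, V. T. S\'os, and P. Tur\'an. On a problem of K. Zarankiewicz. \emph{Colloq. Math.}, 3, 1954.

\bibitem{MYZ} J. Ma, X. Yuan, and M. Zhang. Some extremal results on complete degenerate hypergraphs. \emph{J. Combin. Theory Ser. A}, 154, 2018.

\bibitem{MatV} S. Mattheus and J. Verstra\"ete. The asymptotics of $r(4,t)$. \emph{Ann. of Math.}, 199, 2024.

\bibitem{MSV} R. Morris, J. Sahasrabudhe, and J. Verstra\"ete. On the Erd\H os--Rogers function. arXiv:2607.16118, 2026.

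\bibitem{MV} D. Mubayi and J. Verstra\"ete. Erd\H os--Rogers functions for arbitrary pairs of graphs. arXiv preprint, 2024.

\bibitem{PTY} C. Pohoata, J. Tidor, and H.-H. H. Yu. $K_{2,t+1}$-free graphs with many copies of $K_{t,t}$. Preprint.

\bibitem{SaxT} D. Saxton and A. Thomason. Hypergraph containers. \emph{Invent. Math.}, 201, 2015.

\bibitem{ST} B. Sudakov and I. Tomon. Evasive sets, covering by subspaces, and point-hyperplane incidences. \emph{Discrete Comput. Geom.}, 72, 2024.

\bibitem{ZG} T. Zhang and G. Ge. Some extremal results on $K_{s,t}$-free graphs. arXiv preprint, 2019.

\end{thebibliography}

\end{document}
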